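# A Short Proof that the LP Hierarchy for Binary Linear Codes Is Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loyfer and Linial extended Delsarte's linear program to a family of programs for binary linear codes of length $n$. They proved that a level of order $n^2/\varepsilon$ determines the largest size of a code of given distance within a factor $1+\varepsilon$. We prove this theorem in a few lines, in the stronger form due to Coregliano, Jeronimo and Jones: level $n$ gives the exact answer. The proof averages a feasible solution over a single subspace of matrices, on which it vanishes everywhere except at the origin.

The same subspaces handle both objective functions and both sets of constraints considered by Loyfer and Linial. In all four cases, level $n-d+1$ is already exact for distance $d$.

## 1 Introduction

How large can a binary linear code of length $n$ and distance $d$ be? Delsarte's linear program [4] bounds this number, $A^{\mathrm{Lin}}(n,d)$, without using linearity. Loyfer and Linial [8] and Coregliano, Jeronimo and Jones [1] brought linearity in by passing from codewords to $r$-tuples of codewords. The resulting programs start from Delsarte's at $r=1$ and converge to the true value as $r$ grows. Their other basic properties follow quickly from the definition, and convergence [8, Theorem 4] is the subject of this paper.

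Here is the idea of our proof. Write $A^{\mathrm{Lin}}(n,d)=2^k$. A feasible solution is a function on $r\times n$ matrices that equals $1$ at the origin and vanishes on matrices of rank above $k$. Its Fourier transform is nonnegative, so its average over the whole space is at most its average over any subspace. For $r\ge n$, low-degree polynomials over $\mathbb F_{2^r}$ supply a subspace of size $2^{r(n-k)}$ whose nonzero members all have rank above $k$. The average there is $2^{-r(n-k)}$, which is exactly the required bound.

### 1.1 Related Work

We know of four earlier proofs of convergence. Two give an approximation at level about $n^2/\varepsilon$:

- The proof in [1] passes to a semidefinite program, bounds its variables, and counts the nonzero ones.
- The proof in [8] bounds the variables by a Fourier calculation. It then estimates the number of matrices of each rank and absorbs the excess into $(1+\varepsilon)^r$.

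The other two give the exact value at level $n$, and are the closest to the present work:

- The proof in [2] rewrites the program by Möbius inversion on the lattice of subspaces. A mass transfer argument then shows that optimal solutions are integral.
- The proof in [3] builds a dual solution of this subspace program, and uses a recurrence to show that its variables can be taken nonnegative.

All four begin, as we do, by observing that feasible solutions vanish on matrices of large rank. From there, our proof of Theorem 1 needs no reformulation of the program, no count of matrices by rank, and no induction. It reaches the conclusion of the exact proofs with less work than the approximate ones.

Both of our tools are classical, and we prove what we need of them. The subspace is the rank-metric code of Delsarte [5] and Gabidulin [6]. The averaging step is the linear case of Delsarte's code–anticode argument [4]. Combining them is the standard way to bound anticodes in the rank metric; see [7, Section 4]. Our contribution is the observation that completeness of the hierarchy is an instance of this argument. We have not found that observation in the literature, nor the level $n-d+1$ of Theorem 3, nor Theorem 2 under the weaker constraints.

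### 1.2 Organization of this Paper

Section 2 fixes notation. Section 3 defines the programs, and Section 3.1 proves convergence. Sections 3.2 and 3.3 contain two extensions, which the convergence proof does not use.

## 2 Notation and Preliminaries

### 2.1 The Boolean Hypercube

For $f:\mathbb F_2^N\to\mathbb R$, let $\chi_y(x)=(-1)^{\langle x,y\rangle}$ and

$$\hat f(y)=2^{-N}\sum_x f(x)\chi_y(x),\qquad\text{so that}\qquad f=\sum_y\hat f(y)\chi_y .$$

Write $\mathbb E_M f$ for the average of $f$ over a subspace $M$. The average of $\chi_y$ over $M$ is $1$ if $y\in M^\perp$ and $0$ otherwise. Hence

$$\mathbb E_M f=\sum_{y\in M^\perp}\hat f(y).\tag{1}$$

We mostly take $N=rn$ and regard a point as a matrix $X\in\mathbb F_2^{r\times n}$ with rows $x_1,\dots,x_r$. For $S\subseteq[r]=\{1,\dots,r\}$, the *partial Fourier transform* $\mathcal F_S(f)$ applies the Fourier transform of $\mathbb F_2^n$ in each variable $x_i$ with $i\in S$. Thus $\mathcal F_\emptyset(f)=f$ and $\mathcal F_{[r]}(f)=\hat f$.

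### 2.2 Codes

Fix $1\le d\le n$, and let $|x|$ denote Hamming weight. A linear code is a subspace $C\subseteq\mathbb F_2^n$. It has distance at least $d$ if $|x|\ge d$ for all nonzero $x\in C$. Throughout, $k$ is the largest dimension of such a code, so

$$A^{\mathrm{Lin}}(n,d)=2^k .$$

We write $C^r$ for the set of $r\times n$ matrices with all rows in $C$, and $\mathbf 1_{C^r}$ for its indicator function.

## 3 The Linear Programs

**Definition 1** ([8]). A function $f:\mathbb F_2^{r\times n}\to\mathbb R$ is *feasible at level $r$* if

$$
\begin{aligned}
&f(0)=1, && &&(C1)\\
&\mathcal F_S(f)\ge 0 &&\text{for all } S\subseteq[r], &&(C2)\\
&f(X)=0 &&\text{whenever } 1\le|x_1|\le d-1, &&(C3)\\
&f(TX)=f(X) &&\text{for all } X \text{ and all } T\in \mathrm{GL}(r,2). &&(C4)
\end{aligned}
$$

A weaker version replaces $(C2)$ by

$$f\ge0,\qquad \hat f\ge 0.\tag{$C2'$}$$

In either version one maximizes one of

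$$\mathrm{Obj}(f)=\sum_{x\in\mathbb F_2^n} f(x,0,\dots,0),\qquad \mathrm{Obj}'(f)=\sum_{X\in\mathbb F_2^{r\times n}} f(X).$$

The basic properties below are those of [8, Theorem 1]. We include the usual verification to keep the paper self-contained.

**Proposition 1.** *Under $(C1)$–$(C4)$:*

1. *If $C$ is a linear code of distance at least $d$, then $\mathbf 1_{C^r}$ is feasible, with $\mathrm{Obj}=|C|$ and $\mathrm{Obj}'=|C|^r$.*
2. *The maximum of $\mathrm{Obj}$ does not increase with $r$.*
3. *Level $1$ is Delsarte's program.*

*Proof.*

1. Only $(C2)$ needs comment. The function $\mathcal F_S(\mathbf 1_{C^r})$ is a product of factors $\mathbf 1_C(x_i)$ and $\widehat{\mathbf 1_C}(x_i)=2^{-n}|C|\,\mathbf 1_{C^\perp}(x_i)$, all nonnegative.
2. Fix the last row of a level-$(r+1)$ solution to be $0$. This commutes with $\mathcal F_S$ for $S\subseteq[r]$ and with row operations on the first $r$ rows. It therefore preserves all four constraints, as well as $\mathrm{Obj}$.
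3. For $r=1$, $(C4)$ is vacuous and $(C2)$ is $(C2')$. What remains is Delsarte's program on the cube. ∎

### 3.1 Completeness

**Theorem 1.** *Let $r\ge n$. With either $(C2)$ or $(C2')$,*

$$\max \mathrm{Obj}'=A^{\mathrm{Lin}}(n,d)^r .$$

*In particular, if $\varepsilon\in(0,1)$ and $r\ge 2n^2/\log_2(1+\varepsilon)$, then*

$$(\max \mathrm{Obj}')^{1/r}\le(1+\varepsilon)\,A^{\mathrm{Lin}}(n,d).$$

The second statement is [8, Theorem 4]. It follows from the first because its hypothesis forces $r>2n^2$. The first statement was originally proved in [2].

*Proof.* Proposition 1(1) gives the lower bound. For the upper bound, let $f$ be feasible.

If $\operatorname{rank}X>k$, then by the choice of $k$ the row space of $X$ contains a nonzero word of weight less than $d$. This word is the first row of $TX$ for some invertible $T$. So $(C3)$ and $(C4)$ give

$$f(X)=0\qquad\text{whenever }\operatorname{rank}X>k.\tag{2}$$

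Identify $\mathbb F_2^r$ with the field $K=\mathbb F_{2^r}$. Since $n\le r$, we may also identify $\mathbb F_2^n$ with an $\mathbb F_2$-subspace of $K$. An $r\times n$ matrix is then an $\mathbb F_2$-linear map $\mathbb F_2^n\to K$. Squaring in $K$ is $\mathbb F_2$-linear, so the polynomials

$$P(z)=\sum_{0\le i<n-k}a_i z^{2^i},\qquad a_i\in K,$$

define a subspace $M$ of matrices. A nonzero $P$ has fewer than $2^{n-k}$ roots. Its matrix therefore has a kernel of dimension less than $n-k$, and so has rank greater than $k$. Hence $|M|=2^{r(n-k)}$, and by (2), $f$ vanishes on $M\setminus\{0\}$.

Now $\hat f\ge0$ and (1) give

$$2^{-rn}\,\mathrm{Obj}'(f)=\hat f(0)\le\sum_{Y\in M^\perp}\hat f(Y)=\mathbb E_M f=\frac{f(0)}{|M|}=2^{-r(n-k)} .$$

That is, $\mathrm{Obj}'(f)\le 2^{rk}$. ∎

The proof exhibits an optimal dual solution in closed form, namely $2^{rk}\mathbf 1_M$. It uses $(C3)$ and $(C4)$ only to obtain (2). It therefore also applies to the formulation in [1], which requires directly that $f(X)=0$ when the row space of $X$ has distance less than $d$.

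### 3.2 On the objective function

For $\mathrm{Obj}$, exactness at level $n$ was proved in [2] under the full constraints $(C2)$. By letting the degree of $P$ vary, we show that $(C2')$ suffices. The expansion of $f$ in indicators of codes is borrowed from [2].

**Theorem 2.** *Let $r\ge n$. With either $(C2)$ or $(C2')$,*

$$\max\mathrm{Obj}=A^{\mathrm{Lin}}(n,d).$$

*Proof.* Again only the upper bound is needed. Let $f$ be feasible and put $Q=2^r$. For $0\le m\le n$, let $M_m$ be the space of matrices defined by the polynomials $\sum_{0\le i<m}a_iz^{2^i}$. Counting roots as before gives $|M_m|=Q^m$. We claim that

$$2^kf(0)-\mathrm{Obj}(f)=\sum_{m=n-k}^{n-1}2^{\,n-m-1}\cdot\frac{\mathbb E_{M_m}f-\mathbb E_{M_{m+1}}f}{Q^{-m}-Q^{-m-1}}.\tag{3}$$

Since $M_{m+1}^\perp\subseteq M_m^\perp$ and $\hat f\ge0$, every term on the right is nonnegative by (1). So (3) proves the theorem.

Both sides of (3) are linear in $f$. Let $e_C$ be the indicator of the matrices whose row space is exactly $C$. These matrices form a single $\mathrm{GL}(r,2)$-orbit, so by $(C4)$ and (2), $f$ is a linear combination of the $e_C$ with $\dim C\le k$. Also $\mathbf 1_{C^r}=\sum_{D\subseteq C}e_D$, summed over subspaces. By induction on dimension, $e_C$ is a linear combination of the $\mathbf 1_{D^r}$ with $D\subseteq C$. It thus suffices to check (3) for $f=\mathbf 1_{C^r}$, where $C$ is any subspace with $c:=\dim C^\perp\ge n-k$.

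A matrix lies in $C^r$ exactly when, as a linear map, it vanishes on $C^\perp$. So $M_m\cap C^r$ is the kernel of the restriction map

$$M_m\longrightarrow \mathrm{Hom}_{\mathbb F_2}(C^\perp,K),$$

whose target has $Q^c$ elements. For $m\le c$ this map is injective, because a nonzero polynomial in question has fewer than $2^m\le|C^\perp|$ roots. It is therefore bijective for $m=c$, and hence surjective for $m\ge c$. Consequently

$$\mathbb E_{M_m}\mathbf 1_{C^r}=Q^{-\min(m,c)} .$$

The fraction in (3) is thus $1$ for $m<c$ and $0$ for $m\ge c$. The right side equals

$$\sum_{m=n-k}^{c-1}2^{n-m-1}=2^k-2^{n-c}=2^k-|C|,$$

which is the left side. ∎

### 3.3 On the level of exactness

So far the distance has entered only through $k$. Puncturing, as in the proof of the Singleton bound, uses it once more and saves $d-1$ levels.

**Theorem 3.** *The equalities in Theorems 1 and 2 hold for every $r\ge n-d+1$.*

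*Proof.* The bounds $\mathrm{Obj}'(f)\le2^{rk}$ and $\mathrm{Obj}(f)\le2^k$ were derived from $k\le n\le r$ and four properties of $f$: $(C1)$, $(C4)$, $\hat f\ge0$ and (2).

Put $n'=n-d+1$. Deleting the last $d-1$ coordinates is injective on a code of distance at least $d$, so $k\le n'\le r$. Given a feasible $f$, define

$$g(U)=\sum_{V\in\mathbb F_2^{r\times(d-1)}}f([\,U\mid V\,]),\qquad U\in\mathbb F_2^{r\times n'} .$$

We check that $g$ has the four properties and the same objective values as $f$.

- By $(C3)$ and $(C4)$, $f$ vanishes when any row has weight between $1$ and $d-1$. So in a nonzero term of the sum, a zero row of $U$ forces a zero row of $V$. Hence $g(0)=1$ and $\mathrm{Obj}(g)=\mathrm{Obj}(f)$. Summing over $U$ gives $\mathrm{Obj}'(g)=\mathrm{Obj}'(f)$.
- Substituting $TV$ for $V$ gives $g(TU)=g(U)$ for every $T\in\mathrm{GL}(r,2)$.
- We have $\hat g(Y)=2^{r(d-1)}\hat f([\,Y\mid 0\,])\ge0$.
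- Since $\operatorname{rank}[\,U\mid V\,]\ge\operatorname{rank}U$, the function $g$ satisfies (2).

Both bounds therefore apply to $g$, with $n'$ in place of $n$, and so they hold for $f$. Proposition 1(1) gives equality. ∎

## References

[1] L. N. Coregliano, F. G. Jeronimo and C. Jones, "A complete linear programming hierarchy for linear codes," *ITCS 2022*. arXiv:2112.09221.

[2] L. N. Coregliano, F. G. Jeronimo and C. Jones, "Exact completeness of LP hierarchies for linear codes," *ITCS 2023*. arXiv:2211.01248.

[3] L. N. Coregliano, F. G. Jeronimo, C. Jones, N. Linial and E. Loyfer, "Higher-order Delsarte dual LPs: lifting, constructions and completeness," *ITCS 2026*. arXiv:2501.04854.

[4] P. Delsarte, "An algebraic approach to the association schemes of coding theory," *Philips Research Reports Supplements*, no. 10, 1973.

[5] P. Delsarte, "Bilinear forms over a finite field, with applications to coding theory," *Journal of Combinatorial Theory, Series A*, vol. 25, pp. 226–241, 1978.

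[6] E. M. Gabidulin, "Theory of codes with maximum rank distance," *Problems of Information Transmission*, vol. 21, pp. 1–12, 1985.

[7] E. Gorla and A. Ravagnani, "Codes endowed with the rank metric," arXiv:1710.02067, 2017.

[8] E. Loyfer and N. Linial, "New LP-based upper bounds in the rate-vs.-distance problem for binary linear codes," arXiv preprint, June 2022.
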